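\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\point}[1]{\medskip\noindent{\bf #1.}\ }

\title{\bf A short proof of existence and uniqueness\\
for the simple equation of the Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019 Carlen, Jauslin and Lieb proved that Lieb's simple equation for the Bose gas has exactly one physical solution at each energy, and that its density depends continuously on the energy. We give a short, self-contained proof of their theorem. The idea is to eliminate the density, which leaves the equation $w=\frac12\varphi+\frac12P(w*w)$, where $\varphi$ is a probability density and $P$ is a Markov operator. This has three advantages. (1) The convergence of the construction reduces to that of the recursion $m\mapsto\frac12(1+m^2)$. (2) The error after $n$ steps is at most $2/(n+2)$ for every energy and potential, so continuity is immediate. (3) No regularity theory is needed, and the potential need only be non-negative and integrable.
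\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The {\it simple equation}, proposed by Lieb \cite{Li63} to describe the ground state of a gas of bosons, is
\begin{equation}\label{simpleq}
\boxed{\phantom{\int}(-\Delta+4e+\V)\,u=\V+2e\rho\,u*u\phantom{\int}}
\end{equation}
on $\R^d$, $d\geqslant1$. It comes with the constraint
\begin{equation}\label{energy}
e=\frac\rho2\int(1-u)\V\,dx\ .
\end{equation}
The positive numbers $e$ and $\rho$ are the energy per particle and the density. Throughout, the potential $\V$ is {\it non-negative, integrable and not almost everywhere zero}. By a {\it solution} we mean a real function $u\in L^1=L^1(\R^d)$ such that $\V u\in L^1$ (so that (\ref{energy}) has a meaning), (\ref{simpleq}) holds in the sense of distributions, and (\ref{energy}) holds. Inequalities between functions are understood almost everywhere.

The system owes its interest to the fact that, for $d=3$, it reproduces both the Lee-Huang-Yang energy \cite{LHY57} at low density and the mean field energy at high density. Its rigorous study began more than fifty years after \cite{Li63}, with the existence and uniqueness theorem of Carlen, Jauslin and Lieb \cite{CJL20}. Their proof iterates $u$ and $\rho$ together, and uses a theorem on the inequality $f\geqslant f*f$ that they obtained with Loss \cite{CJLL21}. Accounts can be found in \cite{Ja22} and \cite[Chapter 5]{Ja25}, and Bahri and Jauslin \cite{BJ26} have recently adapted the coupled iteration to hard cores. Our purpose is to show that the two unknowns can be decoupled, and that the proof then becomes much shorter.

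The three theorems below are due to \cite{CJL20}, and are numbered as they are there. The last two were proved under the further hypothesis that $\V\in L^p$ for some $p>\max\{\frac d2,1\}$, which we do not need. Since $1-u$ represents a correlation function, the physical solutions are those with $u\leqslant1$. The first two theorems identify them with the non-negative ones.

\begin{Theorem}[positivity]\label{positivity}
Every solution of (\ref{simpleq})-(\ref{energy}) with $u\leqslant1$ satisfies $u\geqslant0$.
\end{Theorem}

\begin{Theorem}\label{leq1}
Every solution of (\ref{simpleq})-(\ref{energy}) with $u\geqslant0$ satisfies $u\leqslant1$.
\end{Theorem}

Three observations lead up to the main theorem.

\point1 Let $h_t(x)=(4\pi t)^{-d/2}\exp(-|x|^2/4t)$. The operator $4e(-\Delta+4e)^{-1}$ is convolution with the normalized Yukawa potential
\begin{equation}\label{yukawa}
y_e:=4e\int_0^\infty\exp(-4et)\,h_t\,dt\ ,\qquad \widehat y_e(k)=\frac{4e}{k^2+4e}\ ,
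\end{equation}
where $\widehat g(k)=\int\exp(ikx)g(x)\,dx$. The $y_e$ are dilates of a single probability density, and form an approximate identity as $e\to\infty$. If $g$ and $\Delta g$ are integrable, the Fourier transform shows that
\begin{equation}\label{lap}
y_e*\Delta g=4e\,(y_e*g-g)\ ,\qquad\text{and hence}\qquad\int\Delta g\,dx=0\ .
\end{equation}

\point2 We take $w:=\rho u$ as the unknown. Equation (\ref{simpleq}) becomes
\begin{equation}\label{weq}
(-\Delta+4e+\V)\,w=\rho\V+2e\,w*w\ ,
\end{equation}
in which $\rho$ no longer multiplies the nonlinear term. If $w,\V w\in L^1$ and (\ref{weq}) holds, then $\Delta w\in L^1$, and integrating gives
\[
2e-\int(\rho-w)\V\,dx=2e\Big(1-\int w\,dx\Big)^2\ .
\]
Thus, as in \cite{CJL20}, the constraint (\ref{energy}) is equivalent to
\begin{equation}\label{mass}
\int w\,dx=1\ .
\end{equation}

\point3 The resolvent $K_e:=(-\Delta+4e+\V)^{-1}$ preserves positivity, and its norm on $L^1$ is at most $\frac1{4e}$. (This is standard, and is proved in Lemma~\ref{resolvent}.) The operator $4eK_e$ may therefore lose mass, but cannot create it. We put the lost mass back, in the shape of $K_e\V$:
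\begin{equation}\label{Pdef}
\varphi_e:=\frac{K_e\V}{\int K_e\V\,dx}\ ,\qquad
P_ef:=4eK_ef+\varphi_e\int(f-4eK_ef)\,dx\ .
\end{equation}
Then $\varphi_e$ is a probability density, and $P_e$ is a {\it Markov operator}, that is, a bounded linear operator on $L^1$ that preserves positivity and integrals. The reason for this choice is that, once $K_e$ is applied to (\ref{weq}), the only role of $\rho$ is to supply the multiple of $\varphi_e$ that makes (\ref{mass}) true. As we check in Lemma~\ref{eliminate}, the system thereby reduces to
\begin{equation}\label{fixed}
\boxed{\phantom{\int}w=\tfrac12\varphi_e+\tfrac12P_e(w*w)\ ,\phantom{\int}}
\end{equation}
which involves neither $\rho$ nor a constraint. The density is read off afterwards from
\begin{equation}\label{rhodef}
\rho=\frac{1-2e\int K_e(w*w)\,dx}{\int K_e\V\,dx}\ .
\end{equation}

\begin{Theorem}[existence and uniqueness]\label{existence}
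There is a continuous function $\rho(e)>0$ on $(0,\infty)$, with $\lim_{e\to0}\rho(e)=0$ and $\lim_{e\to\infty}\rho(e)=\infty$, such that the following holds for every $e>0$. If $\rho=\rho(e)$, then (\ref{simpleq})-(\ref{energy}) has exactly one solution with $u\leqslant1$, and this solution is non-negative. If $\rho\neq\rho(e)$, there is no solution with $u\leqslant1$.

Both $\rho(e)$ and $u$ are given by an explicit construction. The iterates
\begin{equation}\label{iteration}
w_0=0\ ,\qquad w_{n+1}=\tfrac12\varphi_e+\tfrac12P_e(w_n*w_n)
\end{equation}
increase to a limit $w$, with $\|w-w_n\|_1\leqslant\frac2{n+2}$; the number $\rho(e)$ is the right side of (\ref{rhodef}); and $u=w/\rho(e)$.
\end{Theorem}

\noindent{\bf Remarks}:
\begin{itemize}
\item By the intermediate value theorem, every density $\rho>0$ occurs for some $e$.

\item If in addition $\V\in L^p$ with $\max\{\frac d2,1\}<p<\infty$, then $0\leqslant u\leqslant1$ and (\ref{simpleq}) give $(-\Delta+4e)u\in L^p$. So $u\in W^{2,p}$, $u$ is continuous, and $0\leqslant u(x)\leqslant1$ at every point, as in \cite{CJL20}.

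\item The conditions $\V\neq0$ and $e>0$, which are implicit in the proof in \cite{CJL20}, are necessary. If $\V=0$, then (\ref{energy}) forces $e=0$. If $e=0$ and $u\leqslant1$, then $-\Delta u=(1-u)\V$ is non-negative with integral zero. Hence $u$ is harmonic and integrable, so that $u=0$ and $\V=0$.
\end{itemize}

Theorem~\ref{positivity} is proved in section~\ref{sec:pos}, and Theorems~\ref{leq1} and~\ref{existence} in section~\ref{sec:existence}. No result of the papers cited above is assumed. Section~\ref{sec:comparison} compares the argument with the original one, and section~\ref{sec:open} recalls two questions that it leaves open.

\section{Proof of Theorem~\ref{positivity}}\label{sec:pos}

The following lemma will be used twice: here for positivity, and in the next section for existence and uniqueness.

\begin{Lemma}\label{branching}
Let $\varphi$ be a probability density and $P$ a Markov operator. The map $Tf:=\frac12\varphi+\frac12P(f*f)$ has exactly one non-negative fixed point $w$ in $L^1$. It is a probability density, the iterates $w_n:=T^n0$ increase to it, and $\|w-w_n\|_1\leqslant\frac2{n+2}$.
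\end{Lemma}

\begin{proof}[\bf Proof]
The map $T$ is continuous on $L^1$, satisfies $0\leqslant Tf\leqslant Tg$ when $0\leqslant f\leqslant g$, and
\begin{equation}\label{scalar}
\int Tf\,dx=\frac12+\frac12\Big(\int f\,dx\Big)^2\ .
\end{equation}
So $w_n$ increases, and $\delta_n:=1-\int w_n\,dx$ obeys $\delta_0=1$ and $\delta_{n+1}=\delta_n-\frac12\delta_n^2$. Hence $0<\delta_n\leqslant1$ and
\[
\frac1{\delta_{n+1}}=\frac1{\delta_n}+\frac1{2-\delta_n}\geqslant\frac1{\delta_n}+\frac12\ ,
\qquad\text{so that}\qquad\delta_n\leqslant\frac2{n+2}\ .
\]
By monotone convergence, $w:=\lim w_n$ is a probability density and $\|w-w_n\|_1=\delta_n$. Therefore $Tw=w$. Any non-negative fixed point $f$ satisfies $f\geqslant w_n$ by induction, and $\int f\,dx=1$ by (\ref{scalar}). Thus $f=w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{positivity}]
Since $u\leqslant1$, the constraint (\ref{energy}) says that $\sigma:=\frac\rho{2e}(1-u)\V$ is a probability density. In terms of $\sigma$, (\ref{weq}) reads
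\begin{equation}\label{free}
w=\tfrac12\,y_e*(\sigma+w*w)\ .
\end{equation}
Keep $\sigma$ fixed. Lemma~\ref{branching}, with $\varphi=y_e*\sigma$ and $Pf=y_e*f$, provides a probability density $v$ that also solves (\ref{free}). We show that $w=v$.

For $k\neq0$, both $\widehat w(k)$ and $\widehat v(k)$ are roots of
\begin{equation}\label{quadratic}
\Big(2+\frac{k^2}{2e}\Big)z=\widehat\sigma(k)+z^2\ .
\end{equation}
No root has $|z|=1$, because $|\widehat\sigma|\leqslant1$. Along the ray $\{tk:t\geqslant1\}$ the function $\widehat w$ is continuous and tends to $0$, so $|\widehat w(k)|<1$. Also $|\widehat v(k)|\leqslant1$. Two distinct roots of (\ref{quadratic}) would have a sum larger than $2$, so $\widehat w(k)=\widehat v(k)$. Hence $\rho u=w=v\geqslant0$.
\end{proof}

\noindent{\bf Remark}: Theorem 1.1 of \cite{CJL20} also states that $\int|x|u\,dx=\infty$. We do not need this, but it too follows from (\ref{quadratic}), which gives $(1-|\widehat w|)^2\geqslant\frac{k^2}{2e}|\widehat w|$. If $|x|u$ were integrable, then $|\widehat w|$ would be differentiable at $k=0$, where it takes its maximum value $1$. Thus $1-|\widehat w(k)|=o(|k|)$, a contradiction.

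\section{Proof of Theorems~\ref{leq1} and~\ref{existence}}\label{sec:existence}

We start with an integrated form of Kato's inequality.

\begin{Lemma}\label{kato}
Let $g\in L^1$, $t\geqslant0$ and $A=\{g>t\}$. Then $\int_A\mu*g\,dx\leqslant\int_Ag\,dx$ for every probability density $\mu$. If $\Delta g\in L^1$, then $\int_A\Delta g\,dx\leqslant0$.
\end{Lemma}

\begin{proof}[\bf Proof]
Let $f=(g-t)_+\in L^1$. Then $g\leqslant t+f$, with equality on $A$, so
\[
\int_A(\mu*g-g)\,dx\leqslant\int_A(\mu*f-f)\,dx\leqslant\int\mu*f\,dx-\int f\,dx=0\ .
\]
For the second statement take $\mu=y_e$, use (\ref{lap}), and let $e\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{leq1}]
By (\ref{mass}), $w=\rho u$ is a probability density. Integrating (\ref{simpleq}) over $A=\{u>1\}$ and applying Lemma~\ref{kato}, we get
\[
4e\int_Au\,dx=\int_A\big(\Delta u+(1-u)\V+2e\,w*u\big)\,dx\leqslant2e\int_Au\,dx\ .
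\]
Hence $A$ has measure zero.
\end{proof}

Next we supply the facts about $K_e$ that were used in (\ref{Pdef}).

\begin{Lemma}\label{resolvent}
The operator $H_e=-\Delta+4e+\V$ is a bijection from $\mathcal D=\{g:\ g,\Delta g,\V g\in L^1\}$ onto $L^1$. As an operator on $L^1$, its inverse $K_e$ preserves positivity, has norm at most $\frac1{4e}$, and is norm continuous in $e>0$.
\end{Lemma}

\begin{proof}[\bf Proof]
For $g\in\mathcal D$, Lemma~\ref{kato} applied to $\pm g$ gives
\[
\int_{\{\pm g>0\}}(4e+\V)|g|\,dx\leqslant\pm\int_{\{\pm g>0\}}H_eg\,dx\ .
\]
Therefore $H_eg\geqslant0$ implies $g\geqslant0$, and $\|(4e+\V)g\|_1\leqslant\|H_eg\|_1$. In particular $H_e$ is injective. Its range is closed: if $H_eg_n\to f$ in $L^1$, then $g_n\to g$ and $\V g_n\to\V g$ in $L^1$ for some $g$, so $H_eg=f$ as distributions, and $g\in\mathcal D$.

The range is also dense. Indeed, suppose that $\psi\in L^\infty$ annihilates it. Since $C_c^\infty\subset\mathcal D$, we have $(-\Delta+4e)\psi=-\V\psi\in L^1$, and the Fourier transform gives $4e\psi=-y_e*(\V\psi)\in L^1$. Thus $\psi\in\mathcal D$ and $H_e\psi=0$, so $\psi=0$.

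Finally, continuity follows from $K_e-K_{e'}=4(e'-e)K_eK_{e'}$.
\end{proof}

\begin{Lemma}[elimination of $\rho$]\label{eliminate}
Let $w$ be a probability density. Then the right side of (\ref{rhodef}) is positive. For $\rho>0$, the function $u=w/\rho$ solves (\ref{simpleq})-(\ref{energy}) if and only if (\ref{fixed}) and (\ref{rhodef}) hold.
\end{Lemma}

\begin{proof}[\bf Proof]
By Lemma~\ref{resolvent}, $\int K_e\V\,dx>0$ and $2e\int K_e(w*w)\,dx\leqslant\frac12$, which proves the first statement. Since (\ref{mass}) holds, the system is equivalent to (\ref{weq}) with $w\in\mathcal D$, that is, to
\begin{equation}\label{Keq}
w=\rho K_e\V+2eK_e(w*w)\ .
\end{equation}
The integral of (\ref{Keq}) is (\ref{rhodef}). When (\ref{rhodef}) holds, the right side of (\ref{Keq}) equals
\[
\Big(1-2e\int K_e(w*w)\,dx\Big)\varphi_e+2eK_e(w*w)=\tfrac12\varphi_e+\tfrac12P_e(w*w)\ ,
\]
because $\int w*w\,dx=1$.
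\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{existence}]
\leavevmode

\point1{\bf Existence and uniqueness}. Fix $e>0$. If $u$ is a non-negative solution, then $\rho u$ is a probability density by (\ref{mass}). Lemma~\ref{eliminate}, together with Lemma~\ref{branching} for $\varphi_e$ and $P_e$, therefore shows that exactly one pair $(\rho,u)$ with $u\geqslant0$ solves the system, and that it is constructed as stated. By Theorems~\ref{positivity} and~\ref{leq1}, the condition $u\geqslant0$ may be replaced by $u\leqslant1$.

\point2{\bf Continuity}. By Lemma~\ref{resolvent}, $\varphi_e$ and $P_e$ are norm continuous in $e$. By induction, each $w_n$ is a continuous $L^1$-valued function of $e$, and so is their uniform limit $w$. By (\ref{rhodef}), $\rho(e)$ is continuous.

\point3{\bf The two limits}. Since $u\geqslant0$, (\ref{energy}) gives $\rho(e)\geqslant2e/\|\V\|_1$, so $\rho(e)\to\infty$ as $e\to\infty$.

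For the other limit let $q=\frac d{d-1}$, with $q=\infty$ if $d=1$. Since $\|h_t\|_q\leqslant\|h_t\|_\infty^{1/d}=(4\pi t)^{-1/2}$, formula (\ref{yukawa}) gives $\|y_e\|_q\leqslant\sqrt e$. By (\ref{free}), $w$ is the convolution of $y_e$ with a probability density, so $\|w\|_q\leqslant\sqrt e$ as well. Let $W=\min\{\V,1\}\in L^1\cap L^\infty$. By (\ref{energy}), the bound $w\leqslant\rho(e)$ and H\"older's inequality,
\begin{equation}\label{small}
2e=\int(\rho(e)-w)\V\,dx\geqslant\int(\rho(e)-w)W\,dx\geqslant\rho(e)\|W\|_1-\sqrt e\,\|W\|_d\ .
\end{equation}
Hence $\rho(e)\to0$ as $e\to0$.
\end{proof}

\section{Comparison with the original proof}\label{sec:comparison}

\subsection{What is borrowed}

Several ideas come from \cite{CJL20}: fixing $e$ rather than $\rho$, the form (\ref{mass}) of the constraint, iterating monotonically from $0$ with $K_e$, and deducing uniqueness from minimality and a comparison of integrals. The probability density $\rho u$ also appears in \cite{CJL21}. Selecting a root of (\ref{quadratic}) by continuity from $k=\infty$ is the idea of \cite[Theorem 1]{CJLL21}.

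The recursion $m\mapsto\frac12(1+m^2)$ governs the extinction of a critical binary branching process, and the rate $2/n$ is Kolmogorov's estimate for its survival probability; see \cite{AN72}. Lemmas~\ref{kato} and~\ref{resolvent} are classical in substance \cite{Ka72,BS73,Vo86}, and we proved them only for completeness. The step that we believe to be new is the reduction (\ref{Pdef})-(\ref{fixed}).

\subsection{What is saved}

The iteration of \cite{CJL20} is
\[
u_n=K_e\V+2e\rho_{n-1}K_e(u_{n-1}*u_{n-1})\ ,\qquad\rho_n=\frac{2e}{\int(1-u_n)\V\,dx}\ .
\]
The integrals of its iterates are not known explicitly, and most of the work goes into controlling them. The integrals of the iterates (\ref{iteration}) are universal constants.

\point1 In \cite[Lemma 3.1]{CJL20}, three inequalities are carried through a simultaneous induction to show that the scheme is well defined, monotone and bounded. A further telescoping argument \cite[Lemma 3.5]{CJL20} gives the rate $n^{-1/2}$, locally uniformly in $e$, on which continuity rests. Here both are replaced by (\ref{scalar}).

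\point2 In \cite[Lemmas 3.2 and 3.3]{CJL20}, the bound $u\leqslant1$ comes from a second induction, which uses $W^{2,p}$ regularity, the Sobolev embedding and the maximum principle at each step. The limit is then taken in $W^{2,p}$. Here everything takes place in $L^1$, and $u\leqslant1$ comes from one integration.

\point3 In \cite[section 2]{CJL20}, positivity is first obtained for an auxiliary function from the series representation of \cite{CJLL21}, and then transferred to $u$ by another lemma. Here Lemma~\ref{branching}, which is needed anyway, is applied to the equation for $w$ itself.

\medskip
\noindent{\bf Remark}: The estimate (\ref{small}) also repairs a step. In \cite{CJL20}, the limit $\rho(e)\to0$ is deduced from the upper bound $\rho\leqslant4e/\|\V\|_1$ in (1.21) of that paper, and this bound fails for strong potentials. Indeed, let $\V$ be $m$ times the indicator function of the unit ball $B$. Then $\sigma$ is supported in $B$, and (\ref{free}) shows that on $B$
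\[
\rho(e)\geqslant w\geqslant\tfrac12\,y_e*\sigma\geqslant\tfrac12\inf_{|x|\leqslant2}y_e(x)>0\ .
\]
This lower bound does not depend on $m$, whereas $4e/\|\V\|_1\to0$ as $m\to\infty$.

\section{Open problems}\label{sec:open}

Two questions about uniqueness raised in \cite{CJL20} are not answered by our argument.

\point1{\bf Monotonicity}. Uniqueness at a given density amounts to the strict monotonicity of $\rho(e)$. For $d=3$, and under further assumptions on $\V$, this is known for small and for large $e$ \cite{CJL21}. It would be interesting to know whether (\ref{fixed}) is of help in between.

\point2{\bf Solutions that change sign}. Any solution other than the one constructed here must take both negative values and values above $1$. For such a solution $\sigma$ changes sign, and the bound $|\widehat\sigma|\leqslant1$ used in section~\ref{sec:pos} is no longer available. We do not know whether such solutions exist.

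\end{document}
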